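\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6in,textheight=8.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\code}{\mathsf{code}}

\begin{document}

\title[Autostackability of Thompson's group $V$]{Autostackability of Thompson's group~$V$ and of contracting R\"over--Nekrashevych groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Thompson's group $V$ is autostackable: it has a regular set of normal forms, and a finite state automaton can direct the reduction of any word to its normal form by rewritings of bounded size. The same holds for the R\"over--Nekrashevych group of every contracting self-similar group. In particular it holds for the Higman--Thompson groups $V_d$ and for R\"over's simple group, which contains the Grigorchuk group.
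\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Thompson's group $V$} consists of the homeomorphisms of the Cantor set $\{0,1\}^\omega$ that act locally by replacing one prefix with another. It is finitely presented and simple, and it contains Thompson's group $F$ and every finite group~\cite{cfp}. An alphabet of $d$ letters gives the Higman--Thompson group $V_d$~\cite{higman}. If elements of a self-similar group $G$ are also allowed to act on the suffixes, the result is the \emph{R\"over--Nekrashevych group} $V_d(G)$~\cite{rover,nek04}. Nekrashevych~\cite{nek} shows that $V_d(G)$ has simple commutator subgroup, and that it is finitely presented when $G$ is contracting.

Many algorithmic facts about $V$ are known. For example, its word problem is solvable in polynomial time~\cite{birget}, and its Dehn function is at most sextic~\cite{lorrain}. Much less is known about solving the word problem with finite state automata. Automatic structures~\cite{echlpt} are the classical way to do this, but it has recently been shown that even $F$ is not automatic~\cite{notaut}.

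Brittenham, Hermiller and Holt~\cite{bhh} introduced \emph{autostackability} as a common generalization of prefix-closed automatic structures and finite convergent rewriting systems. A group is autostackable if it has a bounded regular convergent prefix-rewriting system. We work with their equivalent topological definition. Let $\Gamma$ be the Cayley graph of a group over a finite inverse-closed generating set $A$, and let $T$ be a spanning tree of $\Gamma$. Write $\nf(g)$ for the label of the simple path in $T$ from $1$ to $g$. A \emph{bounded flow function} assigns to each directed edge $e$ a path $\Phi(e)$ with the same endpoints, of uniformly bounded length, so that
\begin{itemize}
\item $\Phi(e)=e$ for every edge $e$ of $T$, and
\item there is no infinite sequence $e_1,e_2,\dots$ of edges outside $T$ in which each $e_{i+1}$ lies on $\Phi(e_i)$.
\end{itemize}
Let $\phi(g,a)$ be the label of the path assigned to the edge from $g$ to $ga$. The flow function is \emph{regular} if the set of triples $(\nf(g),a,\phi(g,a))$ is synchronously regular. A group is autostackable exactly when it has a regular bounded flow function~\cite{bhh}.

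For the group $F$, Guba and Sapir~\cite{gusa} found a regular set of normal forms, and Cleary, Hermiller, Stein and Taback~\cite{chst} found a bounded flow function that is not regular. Corwin, Golan, Hermiller, Johnson and \v{S}uni\'c~\cite{cghjs} then proved that $F$ is autostackable, using the Guba--Sapir normal forms. These normal forms process the interval from left to right, and so they depend on the fact that $F$ preserves the order.

We know of no earlier regular set of normal forms for $V$, and closely related groups have none. Bodart~\cite{bodart} proves this for Houghton's group $H_2$, which is a subgroup of $V$. The first Grigorchuk group has none because it is an infinite torsion group~\cite{gilman}. Bodart shows that a finitely presented HNN extension of the Grigorchuk group has none either; this was the first finitely presented group with solvable word problem shown not to be autostackable.

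Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge 2$, and let $G$ be a contracting self-similar group of automorphisms of the rooted $d$-ary tree. Then $V_d(G)$ is autostackable. In particular, Thompson's group $V$ and the Higman--Thompson groups $V_d$ are autostackable.
\end{thm}

Autostackable groups are finitely presented, so this strengthens Nekrashevych's theorem. No finite presentation of $G$ is assumed. The Grigorchuk group is contracting, and R\"over~\cite{rover} proved that the associated group $V_2(G)$ is simple. Hence we obtain the following.

\begin{cor}
R\"over's group is an autostackable simple group that contains an infinite finitely generated torsion group. Every contracting self-similar group embeds in an autostackable group with simple commutator subgroup.
\end{cor}

The rules of the resulting prefix-rewriting system depend, through a finite state automaton, on the normal form that precedes them. We do not settle whether $V$ has a finite convergent rewriting system.

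The normal forms come from a sorting procedure. It finds the leftmost piece of an element that is out of place, brings that piece to the top of the tree, and adds it to a stack of finished pieces. Searching for one piece rearranges all the others, and we never undo this rearrangement. As a result the procedure has no return paths to remember, and its possible runs form a regular language.

The plan of flowing toward a regular tree and proving termination with weights follows~\cite{cghjs}, although we use no result about $F$. Tables with labels in a nucleus are used as in~\cite{nek}. Our proof of regularity adapts the principle from symbolic dynamics that an open expansive map is of finite type~\cite{parry}.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:descent} describes the sorting procedure, and Section~\ref{sec:order} introduces the weights and the spanning tree. In Section~\ref{sec:nf} we show that the normal forms are regular, and we compare the normal forms of the endpoints of an edge. Section~\ref{sec:interlude} illustrates the construction for $V$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

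\section{Background and notation}\label{sec:background}

\subsection{Regular languages}

We refer to~\cite{echlpt} for finite state automata and synchronously regular languages. The only closure property we need is that a finite union of Cartesian products of regular languages is synchronously regular.

\subsection{R\"over--Nekrashevych groups}\label{subsec:rn}

Let $z:=d-1$ and $X:=\{0,\dots,z\}$, and give $C:=X^\omega$ the lexicographic order. For $w\in X^*$, let $S_w\colon C\to C$ be the map $\xi\mapsto w\xi$. Its image $[w]$ is the \emph{cone} with \emph{address} $w$ and \emph{depth} $|w|$. Two cones are either nested or disjoint. Maps are composed from right to left.

A group $G$ of automorphisms of the rooted tree $X^*$ is \emph{self-similar} if for all $n\in G$ and $w\in X^*$ there is a \emph{section} $n|_w\in G$ with $nS_w=S_{n(w)}n|_w$. It is \emph{contracting} if there is a finite set $N\subset G$ such that, for each $n\in G$, we have $n|_w\in N$ for all sufficiently long $w$. We enlarge $N$ so that it contains the identity $\id$ and is closed under inverses and sections. Put $N^2:=\{nn'\mid n,n'\in N\}$.

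The group $\V:=V_d(G)$ consists of the homeomorphisms $g$ of $C$ that have a \emph{table}: a finite partition of $C$ into cones $[u_i]$ such that $gS_{u_i}=S_{v_i}n_i$ with \emph{labels} $n_i\in G$. The trivial group $G$ gives $V_d$. Let $A$ be the set of nontrivial elements having a table with all $|u_i|,|v_i|\le5$ and all $n_i\in N^2$. This set is finite and inverse-closed, and we will see that it generates $\V$.

We call $gS_u$ the \emph{content} of the address $u$ in $g$. Moving contents from the addresses of one partition to the addresses of another multiplies $g$ on the right by an element that depends only on the addresses.

An increasing automorphism of the tree is trivial. Hence if $\theta,\theta'\colon C\to C$ are strictly increasing and $n,n'\in G$, then
\begin{equation}\label{e:unique}
\theta n=\theta'n' \quad\text{implies}\quad \theta=\theta' \text{ and } n=n'.
\end{equation}

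\subsection{Stacks and rows}

A word is \emph{initial} if it equals $0^k$ for some $k\ge0$. An \emph{item} is a map $S_\alpha$ with $\alpha$ not initial. The \emph{count} of $\alpha$, or of $S_\alpha$, is the number of non-initial proper prefixes $\gamma$ of $\alpha$ with $\alpha\in\gamma z^*$. If the cones of two items have the same right endpoint, then the difference of their counts equals the difference of their depths. The \emph{join} of maps $\theta_0,\dots,\theta_z\colon C\to C$ is the map $\theta$ with $\theta S_y=\theta_y$ for all $y\in X$.

\begin{defn}
\emph{Stacks} and \emph{rows} are defined together, recursively.
\begin{itemize}
\item Each map $S_{0^k}$ with $k\ge1$ is a stack, and the join of a row of length $d$ is a stack. The \emph{top} of a stack $\theta$ is the item $\theta S_z$, and the count of $\theta$ is the count of its top.
\item A row of length $j\ge1$ consists of a stack followed by $j-1$ items. Their images must be consecutive intervals, from left to right, and all terms except possibly the last must have count $0$.
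\end{itemize}
The top of a row is its last item, or the top of its stack if $j=1$. The count of a row is the count of its top.
\end{defn}

A stack is a strictly increasing map onto an initial interval of $C$. Every stack, including $S_{0^k}$, is the join of a row of length $d$. To \emph{unfold} a row is to replace its stack $\theta$ by $\theta S_0,\dots,\theta S_z$. This gives a row with the same top that is longer by $z$.

\begin{lem}\label{lem:rows}
\begin{enumerate}
\item Two rows with the same top are equal if they have the same length, or if both have length at most $z$.
\item If $d$ consecutive items have counts $0,\dots,0,c$ with $c>0$, then their join is an item of count $c-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Unfold both rows, at least once each, until they start with the same stack $S_{0^k}$. In each row the terms between the first and the last partition the same interval $J$. Each of these terms is a maximal cone in $J$. Otherwise a larger cone in $J$ would be a union of several terms, and the last of them would have positive count. So the unfolded rows are equal. The original lengths are therefore congruent modulo $z$, and hence equal. Since unfolding is injective, the original rows are equal.

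(2) The last item is $S_{\gamma z}$ with $\gamma$ not initial. The preceding item ends at the right endpoint of $[\gamma(z-1)]$ and misses $[\gamma z]$, so its address lies in $\gamma(z-1)z^*$. Its count is $0$, so its address is $\gamma(z-1)$. Continuing to the left shows that the join is $S_\gamma$.
\end{proof}

\section{Codes and the descent}\label{sec:descent}

\subsection{The code of an element}

Let $g\in\V$. A nonempty word $w$, or the cone $[w]$, is \emph{good} for $g$ if $gS_w=\theta n$, where $n\in N$ and $\theta$ is a stack or an item. By~\eqref{e:unique}, $\theta$ and $n$ are unique. The corresponding \emph{entry} consists of the address $w$, the label $n$ and the count of $\theta$. Its \emph{image} is the interval $g[w]$.

If $w$ is good, then so is each $wx$, because $gS_{wx}=(\theta S_{n(x)})n|_x$. Since $G$ is contracting, all sufficiently long words are good.

A \emph{list} for $g$ is a partition of $C$ into good cones, ordered from left to right by their images. Its first entry belongs to a stack and the others to items. We write a list as the word
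\[
w_1n_1\bullet^{c_1}\ w_2n_2\bullet^{c_2}\ \cdots\ w_rn_r\bullet^{c_r}\ \#
\]
over the finite alphabet $X\sqcup N\sqcup\{\bullet,\#\}$, where the $c_i$ are the counts. The \emph{code} of $g$, denoted $\code(g)$, is the list of maximal good cones. We write $\kappa_k(g)$ for its first $k$ letters, or for the whole code if it is shorter.

To \emph{expand} an entry with address $w$, label $n$ and count $c$ is to replace it by its $d$ children. In order, for $y=0,\dots,z$, these have addresses $wn^{-1}(y)$ and labels $n|_{n^{-1}(y)}$. Their counts are $0,\dots,0,c'$, where $c'=c$ for a stack and $c'=c+1$ for an item.

Conversely, suppose that $d$ consecutive entries have addresses and labels of this form, with $w$ nonempty and $n\in N$, and have counts $0,\dots,0,c'$. If they are the first $d$ entries, or if $c'>0$, then $w$ is good. This follows from the definition of a stack in the first case and from Lemma~\ref{lem:rows}(2) in the second. So the possibility of \emph{contracting} $d$ entries to one can be read from the written list.

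\begin{lem}\label{lem:transport}
For each $b\in\V$ there is a number $t$ with the following property. If $w$ is good for $g$ and $|s|\ge t$, then $b^{-1}S_{ws}=S_{w'}m$ with $m\in N$, and $w'$ is good for $gb$, with the same stack or item that $ws$ has for $g$.
\end{lem}

\begin{proof}
Choose $t_1$ so that $b^{-1}$ carries each cone of depth at least $t_1$ onto a proper cone, with label in $N$. For $|s|=t_1$, write $gS_{ws}=\theta n$ and $b^{-1}S_{ws}=S_{w'}m$. Then $gbS_{w'}=\theta nm^{-1}$. All sections of elements of $N^2$ below some depth $t_2$ lie in $N$, so $t=t_1+t_2$ works.
\end{proof}

\begin{lem}\label{lem:continuous}
For all $b\in\V$ and $k\ge1$ there is an $\ell$ such that $\kappa_\ell(g)$ determines $\kappa_k(gb)$.
\end{lem}

\begin{proof}
Let $t$ satisfy Lemma~\ref{lem:transport} for both $b$ and $b^{-1}$. Expand every entry of $\code(g)$ through $t$ levels, and transport the resulting entries by $b^{-1}$. This gives a list for $gb$.

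Let $[w]$ be a maximal good cone for $gb$. The map $b$ carries each cone $t$ levels below $[w]$ onto a good cone for $g$. Hence each cone $2t$ levels below $[w]$ lies in a cone of our list. So $\code(gb)$ is reached after $2t$ rounds, in each of which we contract all contractible families of entries.

It remains to show, for expansion, transport and a round of contraction, that any given number $k$ of output letters is determined by a bounded prefix of the input. Take $M$ large and inspect the first $d(k+1)$ entries. If their address lengths and counts are all at most $M$, then they lie in a bounded prefix and determine $k$ entries of the output, or all of it. Otherwise consider the first entry whose address length or count exceeds $M$. The earlier entries lie in a bounded prefix.

Expansion and transport treat each entry separately. A long address yields a long address, whose beginning depends only on the beginning of the old one. A large count yields a large count. In a round of contraction, an entry with a long address is not a sibling of any earlier entry, and an entry with a large count can only be the last of a contracted family. In both cases the fate of the earlier entries is determined. The output then continues with a long address whose beginning is known, or reaches a long run of bullets.
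\end{proof}

\subsection{The descent}

A \emph{state} is a pair $(g,j)$, with $0\le j\le d$, such that the contents $gS_0,\dots,gS_{j-1}$ form a row. There is no condition when $j=0$. These contents then give the first $j$ entries of $\code(g)$, all with label $\id$. The union $I(g,j)$ of their images is the \emph{finished interval}. The count of the state is the count of the row, or $0$ if $j=0$.

A state with $j=d$ and count $0$ has top $S_z$, so it is $(1,d)$ by Lemma~\ref{lem:rows}(1). We call this state \emph{terminal}. From every other state we define a \emph{step} to a new state $(g',j')$. The address $\beta:=z0$ is called the \emph{register}.

\smallskip
\noindent\textbf{Merge.} Suppose that the count is positive. Unfold the row once if $j\ge2$, and twice if $j=1$. The last $d$ terms are now items, and by Lemma~\ref{lem:rows}(2) we may replace them by their join. If $j=1$, replace the resulting row of length $d$ by its join. Put the new row at the addresses $0,\dots,j-1$, and let $j'=j$. The top has been replaced by its parent, and the count has dropped by one.

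\smallskip
In the remaining cases the count is $0$ and $j\le z$. Let $w$ be the address of entry $j+1$ of the code, and write $gS_w=\theta n$. We call $w$ the \emph{needed address}. Its image contains the least point outside the finished interval. In the steps below, contents whose destinations are listed together keep their lexicographic order.

\smallskip
\noindent\textbf{Placement.} If $|w|=1$, exchange the contents of $w$ and $j$, and replace $\theta n$ by $\theta$. If $w=yx$ has length $2$ and $j<z$, put $\theta$ at the address $j$. Then move the $2d-j-2$ contents of the addresses $y'\ge j$ with $y'\ne y$, and $yx'$ with $x'\ne x$, to the addresses $j+1,\dots,z-1,z0,\dots,zz$. In both cases $j'=j+1$.

\smallskip
\noindent\textbf{Push.} If $w=zx$ has length $2$ and $j=z$, put the join of $gS_0,\dots,gS_{z-1},\theta$ at the address $0$. Move the contents of the addresses $zx'$ with $x'\ne x$ to $1,\dots,z$, and let $j'=1$.

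\smallskip
\noindent\textbf{Access.} Suppose that $|w|\ge3$, and let $j'=j$. If $w$ begins with $yx\ne\beta$, exchange the contents of $y$ and $z$, and then those of $zx$ and $\beta$. If $w$ begins with $\beta x$, we \emph{lift}: move the content of $\beta x$ to $\beta$, and move the $2d-2$ contents of $\beta x'$ with $x'\neq x$, and $zy$ with $y\ne0$, to $z1,\dots,z(z-1),zz0,\dots,zzz$.

\smallskip
As part of a step we record its type, the number $j$, and either the pair $(w,n)$ or the address moved to $\beta$, as appropriate. There are finitely many steps, and each one multiplies $g$ on the right by a fixed element of $A\cup\{1\}$. The step from $(g,j)$ is determined by $j$ and the \emph{symbol} $\sigma(g):=\kappa_{2d+3}(g)$.

The \emph{descent} from $g$ is the sequence of steps that starts at $(g,0)$. The states with first coordinate $g$ are the pairs $(g,j)$ with $j\le j(g)$, for a number $j(g)$ determined by $\sigma(g)$. For $j<j(g)$ the step is a placement that leaves $g$ unchanged. We call the step from $(g,j(g))$ \emph{proper}.

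\begin{lem}\label{lem:steps}
Consider a step from $(g,j)$ to $(g',j')$.
\begin{enumerate}
\item If it is a merge, then $\code(g')$ is obtained from $\code(g)$ by deleting a bullet after the $j$-th label.
\item Otherwise, each good cone of $g$ has the same image as a good cone of $g'$. Moreover $\code(g)$ is obtained from $\code(g')$ entry by entry, by expansions and changes of addresses and labels that depend only on the step and on the address, label and position (first or not) of the entry. For a push, the first entry expands to $d$ entries.
\item If $\ell$ consecutive steps starting at $(g,j)$ are accesses, then the needed address has length greater than $\ell$, and these steps determine its first $\ell+1$ letters.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because a merge changes only the row.

In (2), the step moves the contents of a partition of $C$ into cones of depth one and children of proper prefixes of the needed address $w$. Since $[w]$ is a maximal good cone, each cone of this partition is a union of maximal good cones. The contents are unchanged, except that the known label at $w$ may be removed. So the good cones of $g$ correspond exactly to the good cones of $g'$ that lie in a cone of the destination partition. To recover $\code(g)$, expand each entry of $\code(g')$ until its pieces lie in such cones, and undo the move.

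For (3), let an access move the content of $u$ to $\beta$, and suppose that the next step is also an access. The new needed address contains the least unfinished point in its image and has length at least $3$, so it is $\beta s$ with $s$ nonempty. By the correspondence in (2), the old needed address is $us$. Thus all accesses after the first are lifts, and each reveals one more letter.
\end{proof}

\section{Ordering the vertices and edges of the Cayley graph}\label{sec:order}

Let $P$ be a finite partition of $C$ into proper cones. Let $\V_P$ be the set of elements $g$ such that for each $[\alpha]\in P$ there are $u\in X^*$ and $n\in N$ with $gS_u=S_\alpha n$. These cones $[u]$ are the \emph{leaves} of $g$. They are good, so every maximal good cone, and every cone of depth one, is a union of leaves. Since $G$ is contracting, each finite subset of $\V$ lies in some $\V_P$.

\begin{defn}
For $g\in\V_P$, the \emph{weight} of a state $(g,j)$ is the triple
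\[
W_P(g,j):=(\nu,c,\rho),
\]
where $\nu$ is the number of cones of $P$ outside $I(g,j)$, and $c$ is the count of the state. If $[\beta]$ is a union of leaves and $g[\beta]$ contains the least point outside $I(g,j)$, then $\rho$ is the number of leaves in $[\beta]$. Otherwise $\rho=\infty$.
\end{defn}

Weights are well-ordered lexicographically. We put $W_P(g):=W_P(g,j(g))$. This is the least weight of a state with first coordinate $g$, since $\nu$ strictly decreases as $j$ increases. The weight $W_P(e)$ of an edge with endpoints in $\V_P$ is the larger of the weights of its endpoints.

\begin{lem}\label{lem:weight}
If $g\in\V_P$ and a step leads from $(g,j)$ to $(g',j')$, then $g'\in\V_P$ and $W_P(g',j')<W_P(g,j)$. A step that is not an access lowers the pair $(\nu,c)$. After an access, $\rho$ is finite.
\end{lem}

\begin{proof}
In a placement, push or access, the cones whose contents are moved are unions of leaves, as in the proof of Lemma~\ref{lem:steps}(2). Suppose that the label $n$ is removed from $gS_w=\theta n$. For a leaf $[ws]$ we have $\theta S_{n(s)}n|_s=S_\alpha n'$ with $[\alpha]\in P$, and so $\theta S_{n(s)}=S_\alpha$ by~\eqref{e:unique}. Hence $g'\in\V_P$.

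For a merge we must check that the cones being unfolded, namely $[0]$ and possibly $[00]$, are not leaves. The last child of each unfolded stack is one of the $d$ items being joined, so the parent of its address is not initial. But a stack that is the content of a leaf equals some $S_{0^k}$, by~\eqref{e:unique}, and its last child is $S_{0^kz}$. So no leaf is subdivided, and again $g'\in\V_P$.

A placement or push lowers $\nu$. A merge fixes $\nu$ and lowers $c$. An access fixes both. If it is not a lift, it changes $\rho$ from $\infty$ to a finite number. A lift replaces $g[\beta]$ by a proper subset that is still a union of cones of $P$ and still contains the least unfinished point.
\end{proof}

Thus every descent ends at the terminal state. For $g\ne1$, let $p(g)$ be the element produced by the proper step from $g$, and let $p(1):=1$. For $g\neq1$ in $\V_P$ we have $W_P(p(g))<W_P(g)$, so $g^{-1}p(g)\in A$. Hence $A$ generates $\V$, and the edges joining each $g\ne1$ to $p(g)$ form a spanning tree $T$ of the Cayley graph $\Gamma$. From now on $\nf(g)$ refers to this tree. The descent from $g$ traces the path in $T$ from $g$ to $1$.

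\section{Normal forms and the endpoints of an edge}\label{sec:nf}

\subsection{Regularity of the normal forms}

\begin{lem}\label{lem:expansive}
For each $k$ there is a $K$ such that the first $K$ steps of the descent from $g$ determine $\kappa_k(g)$.
\end{lem}

\begin{proof}
A descent with fewer than $K$ steps determines $g$. Suppose that the descents from $g$ and $g'$ have the same first $K$ steps, and let $h_t$ and $h'_t$ be the elements reached after $t$ steps. Let $e_t$ be the number of labels and bullets in the longest common prefix of their codes, with $e_t=\infty$ if the codes are equal. By Lemma~\ref{lem:steps}(1) and~(2), we have $e_t\ge e_{t+1}$, and $e_t\ge e_{t+1}+1$ if the step between them is a merge or a push.

Among any $d+1$ successive steps other than accesses there is a merge or a push, because placements increase $j$. So if at least $(d+1)k$ of the first $K$ steps are not accesses, then $e_0\ge k$ and we are done.

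Put $t_0:=0$ and $t_{i+1}:=t_i+\ell_i$. Here $\ell_i$ is chosen, by Lemma~\ref{lem:continuous}, so that $\kappa_{\ell_i}(h)$ determines $\kappa_k(hb)$ for every product $b$ of at most $t_i$ generators. Let $K:=t_{(d+1)k}$. By the previous paragraph we may assume that, for some $i$, all steps between times $t_i$ and $t_{i+1}$ are accesses. Lemma~\ref{lem:steps}(3) then gives $\kappa_{\ell_i}(h_{t_i})=\kappa_{\ell_i}(h'_{t_i})$. Since $g=h_{t_i}b$ and $g'=h'_{t_i}b$ with the same $b$, we get $\kappa_k(g)=\kappa_k(g')$.
\end{proof}

\begin{prop}\label{prop:regular}
For each $k$ and each word $\kappa$, the language $\{\nf(g)\mid\kappa_k(g)=\kappa\}$ is regular.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:continuous}, we may increase $k$ so that $\kappa_k(g)$ determines $\sigma(ga)$ for every $a\in A$. Take $K$ from Lemma~\ref{lem:expansive}, and put
\[
\tau(g):=\bigl(\sigma(g),\sigma(p(g)),\dots,\sigma(p^K(g))\bigr).
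\]
This takes finitely many values. It determines the first $K$ steps of the descent, and hence it determines $\kappa_k(g)$ and each $\sigma(ga)$.

The word $\nf(g)a$ is a normal form exactly when $p(ga)=g$, and this is decided by $\sigma(ga)$ and $a$. In that case $\tau(ga)$ consists of $\sigma(ga)$ followed by the first $K$ coordinates of $\tau(g)$. So the values of $\tau$, together with a failure state, are the states of a deterministic automaton. Starting at $\tau(1)$, it reaches $\tau(g)$ on reading $\nf(g)$, and it fails on all other words.
\end{proof}

\subsection{Comparing the descents from the endpoints of an edge}

Fix $a\in A$. Let $(h_t,j_t)$ and $(h'_t,j'_t)$ be the states after $t$ steps of the descents from $g$ and $ga$, respectively.

\begin{defn}\label{def:match}
Times $t,t'\ge1$ \emph{match} if $j_t=j'_{t'}$, the two states have the same row, and one of the following holds.
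\begin{enumerate}
\item[(a)] Neither of the two steps just taken is an access, and at least one of the two descents has taken a proper step.
\item[(b)] Both steps just taken are accesses, and $h_t[\beta]=h'_{t'}[\beta]$.
\end{enumerate}
\end{defn}

Equality of the rows means that $h_t^{-1}h'_{t'}$ is the identity on $[0]\cup\dots\cup[j_t-1]$. So whether two times match depends only on $a$ and on the steps taken. The terminal times of the two descents always match. The key point is that a match occurs after a bounded number of steps.

\begin{prop}\label{prop:match}
There is an $L$ such that, for every $g\in\V$ and $a\in A$, there are matching times $t,t'\le L$.
\end{prop}

\begin{proof}
Suppose not. Then for some $a$ there is a sequence of elements $g_i$ such that $g_i$ has no matching times up to $i$. No element occurs infinitely often, so the lengths of both descents tend to infinity. After passing to a subsequence, the $t$-th step of each descent is independent of $i$ for large $i$. We obtain two infinite \emph{limit descents}.

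We suppress the index $i$. A quantity is \emph{bounded} if it is bounded as $i\to\infty$. It suffices to find bounded matching times. We use only times greater than $d$, so that a proper step has already occurred.

For fixed $t$ and $t'$, the elements $g^{-1}h_t$ and $g^{-1}h'_{t'}$ are independent of large $i$. So are the clopen sets
\[
Z_t:=g^{-1}I(h_t,j_t)\qquad\text{and}\qquad Z'_{t'}:=g^{-1}I(h'_{t'},j'_{t'}).
\]
Finished intervals are initial intervals of $C$, so these sets form a chain under inclusion. Call a limit descent \emph{advancing} if it has infinitely many placements or pushes. Otherwise it \emph{stalls}: its finished set is eventually constant, and it eventually consists only of merges or only of accesses. We make three observations, each symmetric in the two descents.

\smallskip
(i) \emph{Suppose that an item of $h_t$ and an item of $h'_{t'}$, at addresses of bounded length, have images with the same right endpoint. Then their depths, and hence their counts, differ by a bounded amount.}

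Near that endpoint, each of $h_t$ and $h'_{t'}$ changes the depth of small cones by a constant. The difference between these constants is a change of depth made by the fixed element $h_t^{-1}h'_{t'}$, so it is bounded. In particular (i) applies to the tops of the two rows, whose addresses have length at most $2$.

\smallskip
(ii) \emph{If the first descent is advancing, then for each $t'$ there is a $t$ with $Z_t\supsetneq Z'_{t'}$.}

The interval $I(h'_{t'},j'_{t'})$ is the union of the images of at most $d$ good cones of $h'_{t'}$. By Lemma~\ref{lem:transport}, it meets the images of only a bounded number of entries of $\code(g)$. By Lemma~\ref{lem:steps}, each unfinished entry of $\code(g)$ has the same image as a good cone of the current element. So each placement or push adds at least one whole entry of $\code(g)$ to the finished interval. This proves (ii).

\smallskip
(iii) \emph{If the first descent stalls with finished set $Z$, then $Z'_{t'}\subseteq Z$ for all $t'$.}

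Suppose that $Z'_{t'}\supsetneq Z$, and take $t$ after which the first descent has only one type of step.

If that type is an access, then the least point outside $I(h_t,j_t)$ lies in the image of a good cone of $h'_{t'}$ of depth one. By Lemma~\ref{lem:transport}, it lies in the image of a good cone of $h_t$ of bounded depth. So the needed address has bounded length, contrary to Lemma~\ref{lem:steps}(3).

If that type is a merge, then the count of $(h_t,j_t)$ tends to infinity. The preimage of $I(h_t,j_t)$ under $h'_{t'}$ is a fixed clopen set, so it is a union of cones of some fixed depth $m$. Expand the row of $h'_{t'}$ down to depth $m$. All resulting entries except the last have count less than $m$. One of them, not the last, has the same right endpoint as $I(h_t,j_t)$. Apply (i) to its item, or to the top of its stack. It follows that the count of $(h_t,j_t)$ is bounded, a contradiction.

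\smallskip
By (ii) and (iii), either both descents are advancing, or both stall with the same finished set. We will use the following consequence of Lemma~\ref{lem:rows}(1): two states with the same top have the same row. Indeed, both rows have length $d$ if the finished interval is $C$, and both have length at most $z$ otherwise.

\medskip
\noindent\textbf{Case I.} \emph{Both descents are advancing.}

Choose $t$ and $t'$ just after placements or pushes, say with $Z_t\subseteq Z'_{t'}$. Both finished intervals are nonempty, so from now on each placement or push adds a single cone. By (ii), there is a first time $t_1\ge t$ with $Z_{t_1}\supseteq Z'_{t'}$.

If this inclusion is strict, then the cone $[\alpha]$ added at time $t_1$ straddles the end of $I(h'_{t'},j'_{t'})$. A cone whose least point lies in $[\alpha]$, but is not the least point of $[\alpha]$, is contained in $[\alpha]$. So the second descent cannot jump over the right endpoint of $[\alpha]$, and by (ii) it reaches that endpoint.

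In either case there are fixed times, just after placements or pushes, at which the finished intervals are equal. The two tops are then nested, and by (i) their depths differ by a bounded number $\delta$. The deeper top has count at least $\delta$, so its descent continues with $\delta$ merges. After these the tops agree, and we have a match of type~(a).

\medskip
\noindent\textbf{Case II.} \emph{Both descents stall, and one of them ends in merges.}

The count in that descent tends to infinity with $i$. By (i), so does the count in the other descent, which therefore also ends in merges. At any fixed late time the tops are nested, with bounded difference in depth. Boundedly many further merges in one descent give a match of type~(a).

\medskip
\noindent\textbf{Case III.} \emph{Both descents stall and end in accesses.}

Fix a time $t$ just after an access, from which on both descents consist of lifts. Both counts are $0$, so the tops, if there are any, are equal. Hence the rows are equal. Let $\xi$ be the least unfinished point. Each lift selects the child of the register whose image contains $\xi$. So after $m$ further lifts, the image of the register in the second descent is $h'_t[\beta s']$, where $|s'|=m$ and this set contains $\xi$.

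For a sufficiently large fixed $m$, the fixed element $h_t^{-1}h'_t$ carries $[\beta s']$ onto a cone of bounded depth greater than $2$. This cone contains $h_t^{-1}(\xi)\in[\beta]$, so it has the form $[\beta s]$. After $|s|$ further lifts, the image of the register in the first descent is $h_t[\beta s]=h'_t[\beta s']$. This is a match of type~(b).
\end{proof}

\section{Interlude: The descent in Thompson's group $V$}\label{sec:interlude}

This section is only an illustration. Take $d=2$ and $G$ trivial. Write an element as a bracketed expression, with $(B,B')$ for the join of $B$ and $B'$ and with $\alpha$ for $S_\alpha$. Suppose that the stack $D$ is in place at the address $0$. The lifts are
\[
(D,((B_0,B_1),R))\ \longmapsto\ (D,(B_x,(B_{1-x},R))),\qquad x\in\{0,1\}.
\]
They discard the unwanted half of the register onto $R$. A push takes $(D,(B,R))$ or $(D,(R,B))$ to $((D,B),R)$. The two merges are
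\[
(((D,B),B'),R)\longmapsto((D,(B,B')),R),\qquad ((D,B),B')\longmapsto(D,(B,B')).
\]

For example, the element $g=(0,((111,10),110))$ has code
\[
0\,\id\ \ 101\,\id\ \ 11\,\id\ \ 100\,\id\bullet\bullet\ \ \#.
\]
Its proper steps are a lift, two pushes and two merges:
\begin{align*}
g&\mapsto(0,(10,(111,110)))\mapsto((0,10),(111,110))\mapsto(((0,10),110),111)\\
&\mapsto((0,10),11)\mapsto(0,1)=1.
\end{align*}

The descents from adjacent vertices need not stay close, because a difference between them can be buried ever deeper in $R$. However, the weight does not depend on how $R$ is arranged. So the flow function can push an edge a few steps down the tree $T$, and then correct the difference by rearranging $R$ alone.

\section{The group $V_d(G)$ is autostackable}\label{sec:proof}

We first show that a rearrangement can be carried out by generators without subdividing any leaf. A \emph{block} is a proper subset $Y\subset C$ that is a union of cones of depth at most $2$. Its \emph{roots} are the maximal cones that it contains.

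\begin{lem}\label{lem:bridge}
Let $b\in\V$ be the identity outside a block $Y$. Then $b=a_1\cdots a_m$, for generators $a_i\in A$ that are the identity outside $Y$, in such a way that the following holds for every $P$. If $h,hb\in\V_P$ and $h(Y)$ is a union of cones of $P$, then $ha_1\cdots a_i\in\V_P$ for all $i$.
\end{lem}

\begin{proof}
Every partition of $Y$ into cones is obtained from the roots by subdividing cones into their $d$ children. Consider partitions into $r$ cones, numbered $1,\dots,r$. A \emph{small move} on such a partition is made as follows. Choose a coarser or equal partition with at most three subdivisions, and move its cones bijectively, by prefix replacements, to the cones of any partition with the same number of subdivisions. The element of $\V$ that does this lies in $A\cup\{1\}$.

We claim that any numbered partition can be carried to any other by small moves. We use induction on $r$. If there are no subdivisions, one move suffices. Otherwise choose $d$ sibling cones in the target partition, and mark the cones with the same numbers in the current partition. Let $q$ be the number of subdivisions needed to expose all the marked cones.

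If $q\ge3$, take the coarser partition given by three of these subdivisions. At most $d$ of its cones contain marked cones. There is a partition with three subdivisions in which $2d-2\ge d$ of the cones are exposed by the first two subdivisions. Moving those cones to such positions lowers $q$. When $q\le2$, one small move makes the marked cones siblings in the required order. We then treat them as a single cone and apply induction. This proves the claim.

Now let $[u_1],\dots,[u_r]$ be the maximal cones in $Y$ for which $bS_{u_i}=S_{v_i}n_i$ with $n_i\in N^2$. They partition $Y$, and so do the cones $[v_i]$. Start with the numbered partition $([v_i])$, whose contents in $h$ are $hS_{v_i}$. For each $i$ in turn, use small moves to bring the $i$-th cone to depth at most $3$. Then apply one element of $A\cup\{1\}$ to replace its content by $hS_{v_i}n_i=hbS_{u_i}$. Finally, use small moves to reach the partition $([u_i])$. Omitting trivial factors, we obtain a factorization of $b$ that does not depend on $h$ or $P$.

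Suppose that $h$ and $P$ are as in the statement. The element $b=h^{-1}(hb)$ carries each leaf of $hb$ onto a leaf of $h$, with label in $N^2$. So each $[u_i]$ is a union of leaves of $hb$, and each $[v_i]$ is a union of leaves of $h$. Every intermediate element agrees with $h$ outside $Y$, and on $Y$ it is assembled from contents $hS_{v_i}$ and $hbS_{u_i}$, one for each $i$. It therefore lies in $\V_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e$ be the edge from $g$ to $ga$. If $e$ lies in $T$, put $\Phi(e):=e$. Otherwise, take the lexicographically first pair of matching times $t,t'\le L$, which exists by Proposition~\ref{prop:match}. Write
\[
h:=h_t,\qquad h':=h'_{t'},\qquad j:=j_t,\qquad b:=h^{-1}h',
\]
and let $Y:=[j]\cup\dots\cup[z]$. The element $b$ is the identity outside $Y$.

For a match of type (a) we have $j\ge1$, so $Y$ is a block, and we factor $b$ by Lemma~\ref{lem:bridge}. If $j=d$, then $b=1$ and the factorization is empty. For a match of type (b), the element $b$ preserves the blocks $[\beta]$ and $Y\setminus[\beta]$. We write $b=b_1b_2$, with one factor supported on each block, and factor each by Lemma~\ref{lem:bridge}. Fix these factorizations once and for all. They give a path from $h$ to $h'$, which we call the \emph{bridge}.

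Let $\Phi(e)$ follow $T$ from $g$ to $h$, cross the bridge, and follow $T$ from $h'$ to $ga$. The element $b$ is a product of at most $2L+1$ generators, so only finitely many bridge labels occur. Hence the paths $\Phi(e)$ have bounded length.

\medskip
\noindent\emph{Termination.} We prove the following claim.
\begin{itemize}
\item[($*$)] If $e$ is not in $T$ and its endpoints lie in $\V_P$, then every vertex $f$ of its bridge lies in $\V_P$ and satisfies $W_P(f)<W_P(e)$.
\end{itemize}
By Lemma~\ref{lem:weight}, both $h$ and $h'$ lie in $\V_P$. The set $h(Y)$ is a union of cones of $P$. For a match of type (b), so is $h[\beta]=h'[\beta]$, because both states follow an access. In that case $hb_1$ agrees with $h'$ on one block and with $h$ elsewhere, so it too lies in $\V_P$. Lemma~\ref{lem:bridge} now gives $f\in\V_P$. Moreover, $(f,j)$ is a state with the same row as $(h,j)$ and $(h',j)$.

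For a match of type (a), one of the descents has taken a proper step, say the descent from $g$. Its first proper step starts at a state of weight $W_P(g)$, and its last step is not an access. By Lemma~\ref{lem:weight}, the pair $(\nu,c)$ of $(h,j)$ is strictly smaller than the corresponding pair in $W_P(g)$. The state $(f,j)$ has the same pair as $(h,j)$. Hence $W_P(f)\le W_P(f,j)<W_P(g)$.

For a match of type (b) we also have $f[\beta]=h[\beta]$, so $W_P(f,j)=W_P(h,j)$. An access is a proper step, so $W_P(h,j)<W_P(g)$. Again $W_P(f)<W_P(g)$. This proves ($*$).

Suppose that $e_1,e_2,\dots$ are edges outside $T$, with each $e_{i+1}$ on $\Phi(e_i)$. Choose $P$ so that the endpoints of $e_1$ lie in $\V_P$. Each $e_{i+1}$ lies on the bridge of $e_i$, so ($*$) gives $W_P(e_1)>W_P(e_2)>\cdots$. The weights are well-ordered, so the sequence is finite. Thus $\Phi$ is a bounded flow function.

\medskip
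\noindent\emph{Regularity.} By Lemma~\ref{lem:continuous}, there is a $k$ such that $\kappa_k(g)$ determines $\sigma(gb)$ for every product $b$ of at most $L+1$ generators. Then $\kappa_k(g)$ and $a$ determine whether the edge from $g$ to $ga$ lies in $T$. They also determine the first $L$ steps of the descents from $g$ and $ga$, and hence the chosen matching times and the label $\phi(g,a)$. Write this label as $\phi(\kappa,a)$, where $\kappa=\kappa_k(g)$. The set of triples $(\nf(g),a,\phi(g,a))$ is the finite union
\[
\bigcup_{\kappa}\ \bigcup_{a\in A}\ \{\nf(g)\mid\kappa_k(g)=\kappa\}\times\{a\}\times\{\phi(\kappa,a)\}.
\]
By Proposition~\ref{prop:regular}, it is synchronously regular.

So $\Phi$ is a regular bounded flow function, and $V_d(G)$ is autostackable. Taking $G$ trivial gives $V_d$, and $V=V_2$.
\end{proof}

\end{document}
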